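# A short proof of the positive rest mass theorem for asymptotically anti-de Sitter initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hung, Wang and Yau defined the rest mass of an asymptotically anti-de Sitter initial data set as the infimum of the energies seen by observers. They proved that it is non-negative and vanishes only for hypersurfaces of anti-de Sitter space. We give a short proof, based on the observation that every observer Killing field is the midpoint of two spinor Killing fields whose spinors are orthonormal for the invariant indefinite Hermitian form. Like the original, our proof starts from the Witten-type positive energy theorem. It needs no Fierz identities, no evaluation of the infimum and no earlier rigidity theorem. We also reprove their convex hull theorem and their formula for the rest mass.

## 1. Introduction

Give $\mathbb R^{3,2}$ the metric $-(dy^0)^2+\sum_{i=1}^3(dy^i)^2-(dy^4)^2$ and the standard basis $E_0,\dots,E_4$. Let $\mathrm{AdS}$ be the quadric $\langle y,y\rangle=-1$, with base point $o=E_0$. Setting $y^0=\cosh r\cos t$ and $y^4=\cosh r\sin t$ identifies it with
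$$\big(S^1\times\mathbb H^3,\ -\cosh^2r\,dt^2+b\big),$$
where $b$ is the hyperbolic metric. Other negative cosmological constants reduce to this one by scaling.

Following [CHWY], we consider two sets of Killing fields of $\mathrm{AdS}$.

* The set $\mathcal O$ of *observer Killing fields* consists of the future timelike, hypersurface orthogonal Killing fields $K$ with $\min(-\langle K,K\rangle)=1$.
* The set $\mathcal S$ of *spinor Killing fields* consists of the fields $K_\psi$ defined by $\langle K_\psi,X\rangle=-(X\psi,\psi)$, where $\psi$ is an imaginary Killing spinor: $\nabla_X\psi=\frac i2X\psi$.

Throughout, $(M,g,k)$ is a smooth, connected, three-dimensional asymptotically AdS initial data set satisfying the dominant energy condition as in [CMT, §2], with finite charges. In particular, $M$ is complete and spin, and it has an end $[r_0,\infty)\times S^2$ on which
$$|g-b|_b+|\nabla^bg|_b+|k|_b=O(e^{-\tau r}),\qquad \tau>\tfrac32. \tag{1}$$
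A compact boundary satisfying one of the conditions of [CMT, §2] is allowed. The charges of the end [CMT, (2.2)] form a linear functional $H$ on the Killing fields of $\mathrm{AdS}$. The *rest mass* is
$$m=\inf_{K\in\mathcal O}H(K).$$

The main theorem of [CHWY] is the following.

**Theorem A** ([CHWY, Theorem 1.5]). *We have $m\ge0$, with equality if and only if $(M,g,k)$ is the data of a spacelike hypersurface in $\mathrm{AdS}$.*

It is deduced there from two other results, which we also reprove.

**Theorem B** ([CHWY, Theorem 1.4]). *The convex hull of $\mathcal O$ is properly contained in that of $\mathcal S$.*

Write $e,\ p_i,\ c_i,\ j_i$ for the values of $H$ on
$$y^0\partial_4-y^4\partial_0,\qquad y^0\partial_i+y^i\partial_0,\qquad y^4\partial_i+y^i\partial_4,\qquad \epsilon_{iqr}y^q\partial_r .$$

**Theorem C** ([CHWY, Theorem 6.7]). *The numbers*
$$\begin{aligned}\alpha&=e^2+|j|^2-|p|^2-|c|^2,\\ \beta&=(e^2-|j|^2-|p|^2-|c|^2)^2-4|j\times p|^2-4|p\times c|^2-4|c\times j|^2+8e\,c\cdot(p\times j)\end{aligned}$$
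*are non-negative, and $m^2=\frac12(\alpha+\sqrt\beta)$.*

### Previous work

The inequality $H\ge0$ on $\mathcal S$ is the positive energy theorem of Maerten [M] and Chruściel–Maerten–Tod [CMT], which builds on Witten [W] and Gibbons–Hull–Warner [GHW]. See also Wang–Xie–Zhang [WXZ].

The only proof of Theorem A that I know of is the original one. It passes from the positive energy theorem to Theorem A in five steps.

1. It finds defining equations and inequalities for $\mathcal O$ by coordinate computations.
2. It does the same for $\mathcal S$, using Fierz identities in one direction and a case-by-case construction of spinors in the other.
3. It compares the two descriptions to obtain Theorem B.
4. It solves the minimization problem explicitly to obtain Theorem C.
5. It quotes the rigidity theorem of [CMT, §3.1], whose proof extends the spinors to a Killing development and analyses that spacetime.

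Hirsch and Zhang [HZ, Theorem 1.2] have since proved a stronger rigidity theorem for data without boundary: in dimension three it suffices that $H$ vanish on one non-zero spinor Killing field. This could replace step 5, but it rests on a substantial analysis of Killing developments and Siklos waves. We neither use nor recover that result.

### What is new

The three statements belong to [CHWY]. The contribution here is the proof.

* Steps 1–4 are replaced by a midpoint identity (Lemma 2) and the eigenvalue bound $m\ge\frac12(q_1+q_2)$ that it implies (Corollary 3). With the results quoted in [CHWY, Theorem 6.1], the proof would end there, after about a page.
* Step 5 is proved rather than quoted. Its core is a dimension count on $M$ itself (Lemma 4).
* The "if" direction of Theorem A, which is left implicit in [CHWY], follows from Stokes' theorem (Lemma 5).

Theorem C is no longer needed for Theorem A. We prove it separately in §5.

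## 2. Conventions and the positive energy theorem

Over $\mathrm{AdS}$ we use the tangent bundle with its Levi-Civita connection. Over $M$ we use the Lorentzian bundle $\mathbb Re_0\oplus TM$, where $\langle e_0,e_0\rangle=-1$, with the metric connection
$$\nabla_XY=\nabla^g_XY+k(X,Y)e_0,\qquad \nabla_Xe_0=k(X,\cdot)^\sharp .$$
In both cases $\Sigma$ denotes the associated spinor bundle, of complex rank four. We use these standard facts.

* Clifford multiplication satisfies $XY+YX=-2\langle X,Y\rangle$. Hence $\operatorname{tr}(XY)=-4\langle X,Y\rangle$.
* The volume element $\omega=e_0e_1e_2e_3$ is parallel and anticommutes with vectors. Its eigenbundles $\Sigma^\pm$ have rank two and are interchanged by vectors. So a product of an odd number of vectors is traceless.
* The real bivectors form the Lie algebra $\mathfrak{so}(3,1)\cong\mathfrak{sl}(2,\mathbb C)$, which acts faithfully on each of $\Sigma^+$ and $\Sigma^-$.
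* There is a parallel indefinite Hermitian form $(\cdot,\cdot)$, linear in the first slot, with $(X\phi,\phi')=(\phi,X\phi')$. For a future unit timelike vector $u$, the form $(u\,\cdot,\cdot)$ is positive definite. On $M$ we write $|\phi|^2=(e_0\phi,\phi)$.

The connection
$$\hat\nabla_X=\nabla_X-\tfrac i2X$$
preserves $(\cdot,\cdot)$. Some references use the opposite sign of $i$. The map $\psi\mapsto\omega\psi$ converts one convention into the other and does not change $K_\psi$.

Let $\mathbb K$ be the space of imaginary Killing spinors on $\mathrm{AdS}$, that is, of $\hat\nabla$-parallel spinors. Evaluation at any point $y$ is an isomorphism $\mathbb K\to\Sigma_y$. For $\psi,\psi'\in\mathbb K$ the function $(\psi,\psi')$ is constant, so $(\cdot,\cdot)$ is a Hermitian form on $\mathbb K$.

We also give $\mathbb K$ the positive definite norm $\|\psi\|^2=(\partial_t\cdot\psi,\psi)(o)$. Splitting $\psi(o)$ into $\pm1$-eigenvectors of Clifford multiplication by $\partial_t$ gives
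$$(\psi,\psi)=\|\psi_+\|^2-\|\psi_-\|^2\le\|\psi\|^2. \tag{2}$$
Define the Hermitian form
$$Q(\psi)=H(K_\psi)$$
on $\mathbb K$, and let $q_1\le q_2\le q_3\le q_4$ be its eigenvalues with respect to $\|\cdot\|$.

Restrict $\psi\in\mathbb K$ to the slice $t=0$. The standard identification of $b$-orthonormal with $g$-orthonormal frames turns it into a spinor $\tilde\psi$ on the end of $M$. Along a coordinate sphere $S_r$, take local oriented orthonormal frames with $e_3$ the outer normal, and write $\hat\nabla_a=\hat\nabla_{e_a}$. Witten's boundary integral is
$$B_r(\phi)=\int_{S_r}\big(e_0e_3(e_1\hat\nabla_1\phi+e_2\hat\nabla_2\phi),\phi\big).$$

Apart from textbook geometry, our only input is the outcome of Witten's argument. It says nothing about observers or embeddings.

**Positive energy theorem** ([CMT, Theorem 2.1 and its proof]; [M, §3]).

* **(P1)** *$Q(\psi)$ is a fixed positive multiple of $\lim_{r\to\infty}\operatorname{Re}B_r(\tilde\psi)$.*
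* **(P2)** *$Q\ge0$.*
* **(P3)** *Each $\psi\in\ker Q$ is the asymptotic value of a $\hat\nabla$-parallel spinor $\chi_\psi$ on $M$, and $\psi\mapsto\chi_\psi$ is linear and injective. If $\partial M\neq\emptyset$, each $\chi_\psi$ satisfies the boundary condition imposed on Witten's equation: along $\partial M$ it lies in a fixed rank-two subbundle of $\Sigma$.*

## 3. Observers are midpoints of spinor Killing fields

For $y\in\mathrm{AdS}$ and a future unit timelike vector $u\in T_y\mathrm{AdS}$, put
$$K_{y,u}(z)=\langle u,z\rangle y-\langle y,z\rangle u. \tag{3}$$
This Killing field has value $u$ and vanishing covariant derivative at $y$. These two properties determine it, because a Killing field is determined by its 1-jet at a point.

**Lemma 1.** *$\mathcal O$ is the set of all the fields $K_{y,u}$.*

*Proof.* The field $K_{E_0,E_4}=\partial_t$ lies in $\mathcal O$. The group $SO_0(3,2)$ preserves $\mathcal O$ and is transitive on the pairs $(y,u)$. So every $K_{y,u}$ lies in $\mathcal O$.

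Conversely, let $K\in\mathcal O$, and let $-\langle K,K\rangle$ attain its minimum $1$ at $y$. By Killing's equation, $\iota_KdK^\flat=-d\langle K,K\rangle$, which vanishes at $y$. Contracting the Frobenius condition $K^\flat\wedge dK^\flat=0$ with $K$ then gives $dK^\flat=0$ at $y$. Hence $\nabla K(y)=0$, and $K=K_{y,K(y)}$. ∎

**Lemma 2.** *For each $K\in\mathcal O$ there is a two-dimensional subspace $W\subset\mathbb K$, on which $(\cdot,\cdot)$ is positive definite, such that*
$$K=\tfrac12(K_{\psi_1}+K_{\psi_2})$$
*for every $(\cdot,\cdot)$-orthonormal basis $\psi_1,\psi_2$ of $W$.*

*Proof.* Write $K=K_{y,u}$ and identify $\mathbb K$ with $\Sigma_y$. Let $W=\{\psi:u\psi=\psi\}$. It has dimension two because $u^2=1$ and $\operatorname{tr}u=0$. On $W$ the form $(\cdot,\cdot)$ equals $(u\,\cdot,\cdot)$, so it is positive definite. The orthogonal projection onto $W$ is $\frac12(1+u)$. Hence, for every endomorphism $T$ of $\Sigma_y$,
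$$(T\psi_1,\psi_1)+(T\psi_2,\psi_2)=\tfrac12\operatorname{tr}\big(T(1+u)\big).$$

Differentiating the definition of $K_\psi$ gives $\langle\nabla_XK_\psi,Y\rangle=\frac i2((XY-YX)\psi,\psi)$. So at $y$ the Killing field $K'=\frac12(K_{\psi_1}+K_{\psi_2})$ satisfies
$$\begin{aligned}\langle K',X\rangle&=-\tfrac14\operatorname{tr}\big(X(1+u)\big)=\langle u,X\rangle,\\ \langle\nabla_XK',Y\rangle&=\tfrac i8\operatorname{tr}\big((XY-YX)(1+u)\big)=0.\end{aligned}$$
Therefore $K'=K_{y,u}$. ∎

**Proof of Theorem B.** Lemma 2 gives the inclusion. Every field in the convex hull of $\mathcal O$ is timelike everywhere. Let $\ell\ne0$ be a null vector at $o$. Since $\ell^2=0$ on spinors, there is a non-zero $\psi\in\mathbb K$ with $\ell\psi(o)=0$. Then $K_\psi(o)$ is orthogonal to $\ell$, so it is not timelike. Thus no multiple of the non-zero field $K_\psi$ lies in the convex hull of $\mathcal O$. ∎

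**Corollary 3.** *We have $m\ge\frac12(q_1+q_2)\ge0$. In particular, $m=0$ implies $\dim\ker Q\ge2$.*

*Proof.* By (P2), $q_1\ge0$. Let $K\in\mathcal O$ and take $W$ from Lemma 2. The inequality $Q\ge q_2\|\cdot\|^2$ holds on a three-dimensional subspace of $\mathbb K$, and this subspace meets $W$ non-trivially. Choose $\psi_2$ in the intersection with $(\psi_2,\psi_2)=1$, and complete it to a $(\cdot,\cdot)$-orthonormal basis $\psi_1,\psi_2$ of $W$. By Lemma 2 and (2),
$$2H(K)=Q(\psi_1)+Q(\psi_2)\ge q_1\|\psi_1\|^2+q_2\|\psi_2\|^2\ge q_1+q_2.\qquad∎$$

## 4. Rigidity

Let $R$ and $R^\Sigma$ be the curvatures of $\nabla$ on $\mathbb Re_0\oplus TM$ and on $\Sigma$. Since $k$ is symmetric, $\nabla_XY-\nabla_YX=[X,Y]$. So the curvature of $\hat\nabla$ on $M$ is
$$\hat R(X,Y)=R^\Sigma(X,Y)-\tfrac14(XY-YX).$$
This is multiplication by a real bivector. The corresponding element of $\mathfrak{so}(3,1)$ is
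$$Z\longmapsto[\hat R(X,Y),Z]=R(X,Y)Z+\langle Y,Z\rangle X-\langle X,Z\rangle Y. \tag{4}$$
Thus $\hat R=0$ says exactly that $(g,k)$ satisfies the Gauss and Codazzi equations of a spacelike hypersurface in $\mathrm{AdS}$.

The next lemma is the counterpart on $M$ of [CMT, Theorem 3.7], which obtains the vanishing of curvature on the Killing development.

**Lemma 4.** *If $M$ carries two linearly independent $\hat\nabla$-parallel spinors, then $\hat R=0$.*

*Proof.* The two spinors span a rank-two subbundle $P\subset\Sigma$ that is preserved by $\hat\nabla$ and annihilated by $\hat R$. Suppose that, for some vector fields $X$ and $Y$, the bivector $\hat R(X,Y)$ is nowhere zero on a non-empty open set. It preserves $\Sigma^+$ and $\Sigma^-$ and is non-zero on each, so its kernel in each has dimension at most one. On that open set we therefore have
$$P=\ker\hat R(X,Y)=L^+\oplus L^-,$$
with complex line bundles $L^\pm\subset\Sigma^\pm$.

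Let $\sigma$ be a nowhere vanishing local section of $L^+$. For every $Z\in T_xM$, the spinor $\hat\nabla_Z\sigma$ lies in $P$, and its $\Sigma^-$-component is $-\frac i2Z\sigma$. Hence $Z\mapsto Z\sigma$ is a real-linear map $T_xM\to L^-_x$. It is injective, because $ZZ\sigma=-|Z|^2\sigma$. This is impossible, since the real dimensions are $3$ and $2$. ∎

The next lemma is a spinor form of the known principle that AdS charges are fluxes of curvature [AM, ACOTZ].

**Lemma 5.** *If $\hat R=0$, then $Q=0$.*

*Proof.* For a spinor field $\phi$, define the one-form $\theta(X)=(\omega\hat\nabla_X\phi,\phi)$. The connection $\hat\nabla$ preserves $(\cdot,\cdot)$ and satisfies $[\hat\nabla_X,\omega]=i\omega X$. Therefore
$$\begin{aligned}d\theta(e_1,e_2)={}&i\big(\omega(e_1\hat\nabla_2\phi-e_2\hat\nabla_1\phi),\phi\big)+\big(\omega\hat R(e_1,e_2)\phi,\phi\big)\\&+(\omega\hat\nabla_2\phi,\hat\nabla_1\phi)-(\omega\hat\nabla_1\phi,\hat\nabla_2\phi).\end{aligned}$$
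Since $\omega e_1=e_0e_3e_2$ and $\omega e_2=-e_0e_3e_1$, the first term is $i$ times the integrand of $B_r(\phi)$. The second term vanishes by hypothesis. As $\int_{S_r}d\theta=0$, we get
$$|B_r(\phi)|\le\int_{S_r}2|\hat\nabla_1\phi|\,|\hat\nabla_2\phi|\le\int_{S_r}|\hat\nabla\phi|^2 .$$

Take $\phi=\tilde\psi$ with $\psi\in\mathbb K$. The function $|\tilde\psi|^2$ is the normal component of the Killing field $K_\psi$ along the slice $t=0$, so it is $O(e^r)$. By (1), $\hat\nabla$ differs by $O(e^{-\tau r})$ from the background connection, for which $\psi$ is parallel. Hence $|\hat\nabla\tilde\psi|^2=O(e^{(1-2\tau)r})$. The area of $S_r$ is $O(e^{2r})$, so
$$B_r(\tilde\psi)=O(e^{(3-2\tau)r})\longrightarrow0 .$$
By (P1), $Q(\psi)=0$. ∎

**Proof of Theorem A.** Corollary 3 gives $m\ge0$.

If the data come from a hypersurface in $\mathrm{AdS}$, then $\hat R=0$ by (4). So $Q=0$ by Lemma 5, and $H$ vanishes on $\mathcal O$ by Lemma 2. Thus $m=0$.

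Conversely, suppose $m=0$. Corollary 3 and (P3) give two independent parallel spinors. So $\hat R=0$ by Lemma 4, and $Q=0$ by Lemma 5. Now (P3) gives four independent parallel spinors, which span every fibre of $\Sigma$. They cannot all lie in a rank-two subbundle at any point, so $\partial M=\emptyset$.

The rest is the standard passage from the Gauss and Codazzi equations to an embedding (compare [MST, Proposition 3.14]). Add to $\mathbb Re_0\oplus TM$ an orthogonal summand $\mathbb Rn$ with $\langle n,n\rangle=-1$, and set
$$\nabla'_XZ=\nabla_XZ+\langle X,Z\rangle n,\qquad\nabla'_Xn=X .$$
This connection is metric, and it is flat by (4). On the universal cover $(\tilde M,\tilde g)$, a parallel frame identifies the fibres with $\mathbb R^{3,2}$. The section $n$ becomes an isometric immersion
$$(t,\pi):\tilde M\to\mathrm{AdS}=S^1\times\mathbb H^3$$
with unit normal $e_0$ and second fundamental form $k$.

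Since $\pi^*b=\tilde g+\cosh^2r\,dt^2\ge\tilde g$, the tensor $\pi^*b$ is a complete Riemannian metric. So $\pi$ is a covering of $\mathbb H^3$, hence a diffeomorphism. Thus $\tilde M\cong\mathbb R^3$ is embedded as an entire graph.

Finally, the end $[r_0,\infty)\times S^2$ is simply connected, so it lifts to $|\pi_1(M)|$ distinct ends of $\tilde M$. As $\mathbb R^3$ has only one end, $M=\tilde M$. ∎

## 5. The value of the rest mass

The idea of passing to a frame with $p=c=0$ goes back to [GHW], where $Q$ is assumed positive definite. We obtain such a frame from a minimizing observer.

**Proof of Theorem C.** We prove the statement for every linear functional $H$ that is non-negative on $\mathcal O$.

*Invariance.* The right side of (3) is bilinear and skew in $y,u\in\mathbb R^{3,2}$. So $h(u,y)=H(K_{y,u})$ is a two-form on $\mathbb R^{3,2}$, with components
$$h_{40}=e,\qquad h_{i0}=p_i,\qquad h_{i4}=c_i,\qquad h_{qr}=\epsilon_{iqr}j_i .$$
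In the induced inner product on forms,
$$\langle h,h\rangle=\alpha,\qquad \langle h\wedge h,h\wedge h\rangle=4\big(|ej+p\times c|^2-(p\cdot j)^2-(c\cdot j)^2\big)=\alpha^2-\beta .$$
Hence $\alpha$ and $\beta$, like $m$, are invariant under $SO_0(3,2)$.

*The case of an attained infimum.* By invariance and Lemma 1, we may assume that the infimum is attained at $(y,u)=(E_0,E_4)$, so that $m=e$. For orthonormal $v,w\in\operatorname{span}(E_1,E_2,E_3)$, take
$$y=E_0\cosh s+v\sinh s,\qquad u=E_4\cosh s'+w\sinh s' .$$
Then
$$\begin{aligned}h(u,y)={}&e\cosh s\cosh s'-(c\cdot v)\sinh s\cosh s'\\&+(p\cdot w)\cosh s\sinh s'+j\cdot(w\times v)\sinh s\sinh s' .\end{aligned}$$
Minimality at $s=s'=0$ gives $p=c=0$. Letting $s=s'\to\infty$ gives $e\ge|j|$. So $\alpha=e^2+|j|^2$ and $\beta=(e^2-|j|^2)^2$ are non-negative, and $\frac12(\alpha+\sqrt\beta)=e^2=m^2$.

*The general case.* Rotating $(y,u)$ in the plane they span does not change $K_{y,u}$. So every observer is represented by a pair with $y$ in the slice $t=0$, where $y^4=0$ and $y^0\ge1$. The future unit normal of this slice is $E_4$, so $u^4\ge1$. The function $y^0u^4$ is therefore positive and proper on the set of these pairs.

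Replacing $e$ by $e+\varepsilon$, with $\varepsilon>0$, adds $\varepsilon y^0u^4$ to the non-negative function $h(u,y)$. The new infimum $m_\varepsilon$ is thus attained, and the previous case applies. For each fixed pair we have $m\le m_\varepsilon\le h(u,y)+\varepsilon y^0u^4$, so $m_\varepsilon\to m$ as $\varepsilon\to0$. The theorem follows by continuity of $\alpha$ and $\beta$. ∎
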